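\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\TJF}{\mathrm{TJF}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Equivariant $\TMF$ for all cyclic groups}
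\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every cyclic group $C_n$, every $\RO(C_n)$-grading and every prime, we give an explicit decomposition of the genuine fixed points of equivariant $\TMF$. Integrally, $\TMF^{C_n}$ is the endomorphism module of the Topological Jacobi Forms $\TJF_n$ if and only if $n$ is odd or divisible by $8$. When $4\nmid n$, the fixed points in every grading are the smash product of $\TMF$ with an explicit finite complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Building on work of Lurie, Gepner and Meier \cite{GM} refined the spectrum of Topological Modular Forms to a genuine equivariant theory. For the cyclic group $C_n$, its fixed points are the functions on the $n$-torsion of the universal oriented elliptic curve,
\[
\TMF^{C_n}=\Gamma(\cE^\ori[n];\cO).
\]
This $\TMF$-module of rank $n^2$ is the elliptic counterpart of the representation ring of $C_n$. In this paper we compute it, together with its twists $\TMF[V]^{C_n}$ by all $V\in\RO(C_n)$.

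Meier \cite{Meier} decomposed $\TMF^{C_n}$ after completion at a prime not dividing $n$, and Chua \cite{Chua} computed $\TMF^{C_2}$ at the prime $2$. Lin, Tominaga and Yamashita \cite{LTY} expressed $C_n$-equivariant $\TMF$ as the cofiber of a map between spectra of Topological Jacobi Forms $\TJF_k$. From this they obtained all the $\RO(C_2)$-graded modules integrally, and the untwisted module $\TMF^{C_3}$ at the prime $3$. As far as we know, no structure theorem was available at $2$ when $4\mid n$, or at $3$ when $9\mid n$.

Our first results are integral. Bauer and Meier \cite{BM} showed that $\TJF_k\simeq\TMF\otimes P_k$, where $P_k$ is the stunted projective space $\Sigma^2\mathbb{CP}^{k-1}_{-1}$ with its $2$-cell removed. Writing $D_S$ for the Spanier--Whitehead dual, we prove in Theorem~\ref{thm_integral} that
\begin{equation}\label{eq_intro_end}
\TMF^{C_n}\simeq\TMF\otimes P_n\otimes D_SP_n
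\quad\Longleftrightarrow\quad n\text{ is odd or }8\mid n .
\end{equation}
To describe the twists, put $J_k=\TJF_k[-2k]$ and let $\rho$ be the standard character of $C_n$. Up to a shift, every grading can be reduced to $k\ol\rho$ or, if it is not orientable, to $k\ol\rho$ plus the sign representation. Theorem~\ref{thm_product} gives the product formula
\begin{equation}\label{eq_intro_product}
\TMF[k\ol\rho]^{C_n}\simeq J_k\otimes_\TMF DJ_{n^2/k}\qquad\text{for every divisor $k$ of $n$},
\end{equation}
and Theorem~\ref{thm_period} shows that, for every $n$, the underlying $\TMF$-module depends only on $k$ modulo $24$. Together with the case $n=2$ from \cite{LTY}, this determines $\TMF[V]^{C_n}$ integrally for all $V$ whenever $4\nmid n$.

Our second result, Theorem~\ref{thm_local}, covers all $n\ge3$ and all $V$, one prime at a time. At $p=2$ or $3$, the module $\TMF[V]^{C_n}$ is the sum of explicit shifts of $\TMF_1(3)$ or $\TMF_1(2)$ and one further summand. Up to a shift, that summand comes from a finite list which is independent of $n$. For instance,
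\begin{align*}
\TMF^{C_n}_{(2)}&\simeq (J_8\oplus DJ_8)_{(2)}\oplus\bigl(\tfrac{n^2-16}{8}\text{ shifts of }\TMF_1(3)_{(2)}\bigr)&&\text{if }8\mid n,\\
\TMF^{C_n}_{(3)}&\simeq (J_3\oplus DJ_3)_{(3)}\oplus\bigl(\tfrac{n^2-6}{3}\text{ shifts of }\TMF_1(2)_{(3)}\bigr)&&\text{if }3\mid n.
\end{align*}
The case $n=3$ of the second line is the $C_3$ theorem of \cite{LTY}.

We start from the cofiber sequence of \cite{LTY}, whose attaching map is given by a division polynomial. The new point is that, in a suitable range of gradings, the attaching map depends only on the leading coefficient of this polynomial modulo $24$. The product formula comes instead from a change of basis on a torus of rank two. That step belongs to the framework of Gukov, Krushkal, Meier and Pei \cite{GKMP}, who attach $\TMF$-modules to bilinear forms; see also \cite{Li}. Its algebraic shadow is the irreducibility of the representation of Mumford's theta group \cite{Mumford}.

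One question stays open. If $4\mid n$, Theorem~\ref{thm_integral} gives no closed formula over $\Z$ when $V$ is not orientable, when $k\equiv\pm3\pmod 8$, or when $8\mid k$ and $n\equiv4\pmod 8$. These modules are determined at each prime by Theorem~\ref{thm_local}. For some of them the $2$-local summand is an explicit cofiber of $\TMF$-modules, and we do not know whether it is the smash product of $\TMF$ with a finite complex.

Section~\ref{sec_prelim} collects the results we quote. Section~\ref{sec_strategy} studies the attaching maps. Sections~\ref{sec_integral} and~\ref{sec_local} prove the integral and the local theorems. Appendix~\ref{app_thom} proves the Thom isomorphisms used throughout.

\subsection{Notations and conventions}

\begin{itemize}
\item $\cE\to\cM$ is the universal elliptic curve, $e$ is its zero section, and $\omega$ is the Hodge bundle. The spectral versions are $\cE^\ori\to\cM^\ori$.
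\item For $V\in\RO(G)$ we write $E[V]=E\otimes S^V$ and $\ol V=V-\dim V$. The Euler class of a representation $V$ is $\chi(V)$.
\item $\mu$ is the standard character of $U(1)$, $\mu^j$ is its $j$-th tensor power, and $\rho$ is its restriction to $C_n$. For even $n$, the sign representation of $C_n$ is $\lambda$.
\item Tensor products of $\TMF$-modules are taken over $\TMF$, and $D$ is the $\TMF$-linear dual. An \emph{even cell module} is a finite iterated extension of even shifts of $\TMF$. Such modules are closed under $\otimes$ and $D$.
\item For $k\in\Z$ and $\eps\in\{0,1\}$, with $\eps=0$ if $n$ is odd, we put
\[
J_k=\TMF[k\ol\mu]^{U(1)},\qquad M_n^\eps(k)=\TMF[k\ol\rho+\eps\lambda]^{C_n},\qquad M_n(k)=M_n^0(k).
\]
\item We put $\tilde n=n$ for odd $n$ and $\tilde n=2n$ for even $n$.
\end{itemize}

\section{Preliminaries}\label{sec_prelim}

\subsection{Equivariant $\TMF$ for abelian groups}

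Global sections identify quasi-coherent sheaves on $\cM^\ori$ with $\TMF$-modules, compatibly with tensor products \cite{MM}. We may therefore speak of the homotopy sheaves of a $\TMF$-module.

\begin{fact}[\cite{GM}]\label{fact_GM}
Let $G$ be a compact abelian Lie group and $\Ell(G)=\mathrm{Hom}(\hat G,\cE^\ori)$.
\begin{enumerate}
\item A virtual complex representation $V$ determines an invertible sheaf $\cL(V)$ on $\Ell(G)$ with $\TMF[V]^G=\Gamma(\Ell(G);\cL(V))$. The construction takes sums to tensor products and restriction along homomorphisms to pullback. We have $\cL(\mathbb C)=\cO[2]$, and $\cL(\mu)=\cO(e)$ with canonical section $\chi(\mu)$.
\item $\TMF^{U(1)}\simeq\TMF\oplus\TMF[1]$, and $\chi(\mu)\colon\TMF\to\TMF[\mu]^{U(1)}$ is an equivalence.
\end{enumerate}
\end{fact}

Since $\Ell(G\times G')=\Ell(G)\times_{\cM^\ori}\Ell(G')$, induction over cells gives the K\"unneth formula
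$\TMF[V]^G\otimes\TMF[V']^{G'}\simeq\TMF[V+V']^{G\times G'}$
for $V\in\RO(G)$ and $V'\in\RO(G')$.

\begin{fact}[\cite{BR,MS}]\label{fact_TMF}
\leavevmode
\begin{enumerate}
\item The edge map from $\pi_0\TMF$ to modular forms is injective, $2\pi_1\TMF=0$, and $\pi_*\TMF[\frac16]$ is concentrated in even degrees.
\item $\pi_i\TMF=0$ for $i\equiv-1,-2,-3,-5,-9,286\pmod{576}$.
\item The form $2\Delta^j$ lies in the image of the edge map only if $12\mid j$.
\item Every invertible $\TMF$-module is a shift of $\TMF$.
\end{enumerate}
\end{fact}

\subsection{Topological Jacobi Forms}

The modules $J_k=\TJF_k[-2k]$ form a graded ring up to homotopy. There is a multiplicative edge map
\[
\pi_0J_k\longrightarrow H_k:=H^0(\cE;\cO(ke)\otimes\omega^k).
\]
In Weierstrass coordinates, an element $f\in H_k$ is an invariant polynomial in $x,y$ of weight $k$ with a pole of order at most $k$ at $e$. Its value along $e$ is its \emph{leading coefficient} $\lc(f)$, normalized so that $x$ and $y$ have leading coefficient $1$. Under the edge map, the restriction $\res\colon J_k\to\TMF$ to the trivial group corresponds to $\lc$. Put $a=\chi(\mu)\in\pi_{-2}J_1$.

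\begin{fact}[\cite{BM,Tominaga}; see {\cite[\S2.2, \S3.3]{LTY}}]\label{fact_TJF}
\leavevmode
\begin{enumerate}
\item There are cofiber sequences $J_{k-1}[-2]\xrightarrow{a}J_k\xrightarrow{\res}\TMF$.
\item For $k\ge1$ we have $J_k\simeq\TMF\otimes P_k[-2k]$. The complex $P_k$ has one cell in dimension $0$ and one in each even dimension from $4$ to $2k$.
\item The pairing $J_k\otimes J_{-k}\to J_0\to\TMF[1]$ is perfect, so that $DJ_k\simeq J_{-k}[-1]$.
\item The edge map $\pi_0J_3\to H_3$ is injective.
\end{enumerate}
\end{fact}

Thus for $m\ge1$, the module $J_m$ is an even cell module, while $J_{-m}$ has one cell in degree $2m+1$ and one in each odd degree from $1$ to $2m-3$.

\subsection{Thom isomorphisms}

We regard characters of $U(1)^r$ as linear forms in $r$ variables. The \emph{quadratic form} of $V=\sum n_i\ol{\alpha_i}$, where the $\alpha_i$ are characters, is the sum of $n_i$ times the square of the linear form of $\alpha_i$.

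\begin{prop}\label{prop_thom}
Let $r\le2$. If $V$ and $V'$ have the same quadratic form, there is an equivalence $\TMF[V]\simeq\TMF[V']$ of $U(1)^r$-equivariant $\TMF$-modules which is the identity on underlying spectra.
\end{prop}

This statement is not new; see \cite[\S4]{GKMP}, \cite[\S2.3]{LY}, and \cite[\S2.5]{LTY}, where it is credited to Meier. Since \cite{GKMP} defers the details, we give a proof in Appendix~\ref{app_thom}.

\begin{cor}\label{cor_gradings}
\leavevmode
\begin{enumerate}
\item Write $V\in\RO(C_n)$ as $n_0+\eps\lambda+\sum_{j\geq1} n_j\rho^j$ with $\eps\in\{0,1\}$. Then $\TMF[V]^{C_n}\simeq M_n^\eps(k)[\dim V-\eps]$ with $k=\sum n_jj^2$.
\item $M_n^\eps(k)$ depends only on $k$ modulo $\tilde n$.
\item If $n=n_1n_2$ with $n_2$ odd and prime to $n_1$, then $M_n^\eps(k)\simeq M_{n_1}^\eps(k)\otimes M_{n_2}(k)$.
\end{enumerate}
\end{cor}

\begin{proof}
Every $V$ has the form in (1) because $2\lambda=\rho^{n/2}$. Now restrict the equivalences $\TMF[\ol{\mu^j}]\simeq\TMF[j^2\ol\mu]$ to $C_n$. This gives (1). Taking $j=n$ and $j=n+1$ shows that $n^2$ and $n^2+2n$ are periods, which gives (2).

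For (3), choose $t_1+t_2=1$ with $n_2\mid t_1$ and $n_1\mid t_2$. Then $t_1^2+t_2^2\equiv1\pmod{2n}$, so $\TMF[\ol\rho]\simeq\TMF[\ol{\rho^{t_1}}+\ol{\rho^{t_2}}]$. The character $\rho^{t_i}$ is the standard character of the factor $C_{n_i}$, and the K\"unneth formula applies.
\end{proof}

\section{General strategy: attaching maps modulo traces}\label{sec_strategy}

\subsection{The cofiber sequences}

The $n$-th power map $S^\mu\to S^{\mu^n}$ and, for even $n$, the squaring map $S^{\mu^{n/2}}\to S^{\mu^n}$ define classes
\[
\psi_n\in\pi_0J_{n^2-1},\qquad\Phi_n\in\pi_0J_{3n^2/4}
\]
by Proposition~\ref{prop_thom}. Their restrictions to the trivial group are $n$ and $2$, and $\chi(\mu^n)=a\psi_n$. Set
\begin{equation}\label{eq_Theta}
(N,\Theta)=\begin{cases}(n^2,\ a\psi_n)&\text{if }\eps=0,\\ (3n^2/4,\ \Phi_n)&\text{if }\eps=1,\end{cases}
\qquad\Theta\in\pi_{2\eps-2}J_N.
\end{equation}

\begin{prop}\label{prop_seq}
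For every $m\in\Z$ there is a cofiber sequence
\begin{equation}\label{eq_seq}
J_{-m}[2\eps-2]\xrightarrow{\ \Theta\ }J_{N-m}\longrightarrow M_n^\eps(-m-\eps n^2/4).
\end{equation}
Moreover $DM_n(k)\simeq M_n(-k)$.
\end{prop}

The case $\eps=0$ and the case $n=2$ are in \cite[\S3]{LTY}, and the proof is the same in general.

\begin{proof}
The cofiber of $S^0\to S^{\mu^n}$ is $\Sigma (U(1)/C_n)_+$. Hence the cofiber of $S^{\mu^{n/2}}\to S^{\mu^n}$ is the suspension of the cofiber of $(U(1)/C_{n/2})_+\to(U(1)/C_n)_+$. This is $\Sigma\,U(1)_+\wedge_{C_n}S^\lambda$. Smash these sequences with $\TMF[k\ol\mu-2]$, take fixed points, and use the Wirthm\"uller equivalence $(U(1)_+\wedge_{C_n}X)^{U(1)}\simeq X^{C_n}[1]$. This gives \eqref{eq_seq}.

For $\eps=0$, Fact~\ref{fact_TJF}(3) identifies the dual of the map $\Theta$ for $m$ with a shift of the map $\Theta$ for $N-m$. Thus $DM_n(-m)\simeq M_n(m-n^2)\simeq M_n(m)$.
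\end{proof}

For $n\ge3$ we have $\tilde n<N$. So every $M_n^\eps(k)$ occurs in \eqref{eq_seq} for some $m$ with $0<m<N$.

We also need a sheaf version. The cofibers of $\cL(-\mu^n)\to\cO$ and $\cL(-\mu)\to\cO$ are the structure sheaves of $\cE^\ori[n]$ and $e$. Therefore
\begin{equation}\label{eq_ideal}
\cI_n:=\mathrm{fib}(\cO_{\cE^\ori[n]}\to\cO_e)\simeq\cofib\bigl(\psi_n\colon\cL(-\mu^n)\to\cL(-\mu)\bigr).
\end{equation}
The even homotopy sheaves of $\cI_n$ are line bundles on the divisor $Z_n=\cE[n]-e$, and the odd ones vanish.

\subsection{Division polynomials}

With the usual quantities $b_i$ of a Weierstrass equation \cite[III.1]{Silverman}, define
\begin{align*}
b&=12x+b_2\in H_2, & d&=6x^2+b_2x+b_4\in H_4,\\
c&=2y+a_1x+a_3\in H_3, & F&=3x^4+b_2x^3+3b_4x^2+3b_6x+b_8\in H_8 .
\end{align*}
The elements $b,d,c^2,F$ are the values of $b_2,b_4,b_6,b_8$ after translating the point $(x,y)$ to the origin. In particular they are invariant, and
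\begin{equation}\label{eq_relation}
d^2+4F=bc^2 .
\end{equation}
The leading coefficients of $c,d,F$ are $2,6,3$.

\begin{lem}\label{lem_division}
The edge images of $\psi_2$, $\psi_3$ and $\Phi_4$ are $c$, $F$ and $dF-c^4$. The edge images of all $\psi_n$ and $\Phi_n$ lie in the subring $\Z[c,d,F]$ of $\bigoplus_kH_k$.
\end{lem}

\begin{proof}
The edge image of $\psi_n$ has divisor $Z_n$ and leading coefficient $n$, so it is the classical division polynomial. Likewise that of $\Phi_n$ is $\psi_n/\psi_{n/2}$. The standard formulas \cite[Exercise~3.7]{Silverman} give $\psi_2=c$, $\psi_3=F$, $\psi_4=c(dF-c^4)$ and
\[
\psi_{2m+1}=\psi_{m+2}\psi_m^3-\psi_{m-1}\psi_{m+1}^3,\qquad
c\,\Phi_{2m}=\psi_{m+2}\psi_{m-1}^2-\psi_{m-2}\psi_{m+1}^2 .
\]
By induction, all $\psi_n$ and $\Phi_n$ lie in the subring, and $\psi_n$ is divisible there by $c$ for even $n$.
\end{proof}

From now on $c$ and $F$ also denote the homotopy classes $\psi_2$ and $\psi_3$.

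\subsection{Splitting off level structures}

For the rest of this section everything is localized at $p\in\{2,3\}$. We put
\begin{equation}\label{eq_ell}
(\ell,h)=\begin{cases}(3,8)&\text{if }p=2,\\(2,3)&\text{if }p=3,\end{cases}\qquad Q=\TMF_1(\ell).
\end{equation}
The divisor $Z_\ell$ is the stack $\cM_1(\ell)$. It is finite \'etale of degree $h$ over $\cM$ and has no higher quasi-coherent cohomology. So $\pi_*Q$ is concentrated in even degrees, and the algebra $Q$ has a trace $\tau\colon Q\to\TMF$ whose trace form gives $DQ\simeq Q$. Also $Q$ is an even cell module \cite{Mathew}. Consequently, for every even cell module $X$,
\begin{equation}\label{eq_parity}
\pi_{\mathrm{odd}}(Q\otimes X)=0,\qquad [Q[i],X]=0=[X,Q[i]]\quad\text{for odd }i.
\end{equation}

For parts (1) and (2) of the next lemma, compare \cite[Appendix~A]{LTY} at $p=3$ and \cite{Tominaga} at $p=2$.

\begin{lem}\label{lem_split}
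\leavevmode
\begin{enumerate}
\item For all $k$ there is a cofiber sequence $J_{k-h}\xrightarrow{\psi_\ell}J_k\to Q[-2k]$.
\item The map $\psi_\ell$ in (1) is split injective if $k>h$, and split surjective if $k<0$.
\item Let $k\ge0$, and assume $k\equiv0,3,4,7\pmod8$ if $p=2$. Then the edge map $\pi_0J_k\to H_k$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\ell$ is invertible, $\cE[\ell]$ is the disjoint union of $e$ and $Z_\ell$. So $\cI_\ell$ is the structure sheaf of $Z_\ell$, on which $\chi(\mu)$ trivializes $\cL(\mu)$. Tensoring \eqref{eq_ideal} with $\cL(\mu+k\ol\mu)$ gives (1).

By \eqref{eq_parity}, the map $Q[-2k-1]\to J_{k-h}$ is null for $k>h$, and the map $J_k\to Q[-2k]$ is null for $k<0$. This proves (2).

For (3), suppose $f\in\pi_0J_k$ has zero edge image. Then $f$ vanishes in $\pi_0Q[-2k]=H^0(Z_\ell;\omega^k)$. So $f=\psi_\ell g$, and $g$ again has zero edge image. It therefore suffices to treat $k\in\{-4,-2,-1,0,3\}$. For $k=-4,-2,-1$ the cells of $J_k$ lie in degrees $1,3,5,9$, so $\pi_0J_k=0$ by Fact~\ref{fact_TMF}(2). Next, $\pi_0J_0=\pi_0\TMF$, to which Fact~\ref{fact_TMF}(1) applies. The case $k=3$ is Fact~\ref{fact_TJF}(4).
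\end{proof}

At $p=2$, the class $\Phi_4+c^4$ has edge image $dF$, which vanishes on $Z_3$. By Lemma~\ref{lem_split}(1), it is $F$ times a class in $\pi_0J_4$ with edge image $d$. This class is unique by Lemma~\ref{lem_split}(3), and we call it $d$.

\subsection{A key proposition on traces}

Call a class in $\pi_{2i}J_k$ a \emph{trace} if it lies in the image of $\tau\otimes1\colon\pi_{2i}(Q\otimes J_k)\to\pi_{2i}J_k$. The product of a trace with any class of even degree is a trace.

\begin{lem}\label{lem_null}
If $f\in\pi_{2i}J_k$ is a trace and $0<m<k$, then multiplication $f\colon J_{-m}[2i]\to J_{k-m}$ is null.
\end{lem}

\begin{proof}
The map factors through a map $J_{-m}[2i]\to Q\otimes J_{k-m}$. Such a map is an element of $\pi_{2i+1}(Q\otimes J_m\otimes J_{k-m})$, which vanishes by \eqref{eq_parity}.
\end{proof}

\begin{prop}\label{prop_trace}
Let $k\ge1$, and assume $k\equiv0,3,4,7\pmod 8$ if $p=2$. Suppose that the edge image of $f\in\pi_0J_k$ lies in $R=\Z_{(p)}[c,d,F]$ and has leading coefficient in $24\Z_{(p)}$. Then $f$ is a trace.
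\end{prop}

\begin{proof}
Let $I\subset\bigoplus_jH_j$ be the image of the algebraic trace along $\cE\times_\cM\cM_1(\ell)\to\cE$. It is an ideal. Since $\cM_1(\ell)$ has no higher cohomology, $\pi_0(Q\otimes J_k)$ is the group of all sections of $\cO(ke)\otimes\omega^k$ over this cover. So every element of $I\cap H_k$ is the edge image of a trace. By Lemma~\ref{lem_split}(3), it remains to show that the edge image of $f$ lies in $I$.

For a point $T$ of exact order $\ell$, put $u_T=x(T)-x$. This is a section of $\cO(2e)\otimes\omega^2$ over the cover.

\emph{The case $p=3$.} The three $u_T$ are the roots of $4U^3+bU^2+2dU+c^2$. The traces of $1,u_T,u_T^2$ are therefore $3$, $-b/4$ and $b^2/16-d$. So $I$ contains $3$, $b$ and $d$, and it contains $F$ by \eqref{eq_relation}. Modulo the ideal $(3,d,F)$ of $R$, the element $f$ is zero or a scalar times a power of $c$. The leading coefficients of $3,d,F,f$ are divisible by $3$ and that of $c$ is not. Hence $f\in(3,d,F)\subset I$.

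\emph{The case $p=2$.} The four values $u_T=u_{-T}$ are the roots of
\[
3U^4+bU^3+3dU^2+3c^2U+F .
\]
By Newton's identities their power sums are
\[
\sigma_0=4,\qquad\sigma_1=-b/3,\qquad\sigma_2=\sigma_1^2-2d,\qquad\sigma_3=\sigma_1^3-3\sigma_1d-3c^2 .
\]
These generate the ideal $(4,b,2d,c^2)$.

Let $w_T$ be the section of $\cO(3e)\otimes\omega^3$ with zero divisor $3T$ and leading coefficient $1$. In the coordinates $y^2+a_1xy+a_3y=x^3$ with $T=(0,0)$, we have $w_T=y$ and $w_{-T}=y+a_1x+a_3$. Thus $w_T+w_{-T}=c$. The traces of $u_T^i$ and $u_T^iw_T$ are then $2\sigma_i$ and $c\sigma_i$, so
\[
I\supset(2,c)\cdot(4,b,2d,c^2).
\]
Using \eqref{eq_relation}, we see that $I$ contains
\begin{equation}\label{eq_list}
8,\quad4c,\quad4d,\quad2cd,\quad c^3,\quad d^2+4F .
\end{equation}

The last two elements have leading coefficients $8$ and $48$. Modulo the ideal of $R$ which they generate, $f$ is a linear combination of monomials $c^id^jF^l$ with $i\le2$ and $j\le1$. The six numbers $3i+4j$ are distinct modulo $8$, so only one monomial occurs. For $k\equiv0,3,4,7$ it is a power of $F$ times $1,c,d,cd$, and its leading coefficient has $2$-adic valuation $0,1,1,2$ respectively. Since $8\mid\lc(f)$, the coefficient of this monomial is divisible by $8,4,4,2$ respectively. By \eqref{eq_list}, $f\in I$.
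\end{proof}

\section{Application 1: the integral structure}\label{sec_integral}

No prime is inverted in this section unless we say so.

\subsection{The product formula}

\begin{thm}\label{thm_product}
For every positive or negative divisor $k$ of $n$,
\[
M_n(k)\simeq J_k\otimes DJ_{n^2/k}.
\]
\end{thm}

\begin{proof}
Let $\alpha,\beta\colon U(1)^2\to U(1)$ be the projections, and put $\gamma=\alpha^n\beta$. Regard $W=k\ol\mu-\ol{\mu^n}$ as a virtual representation of $U(1)^2$ through $\alpha$. We compute
\[
X=\TMF[W+\gamma-\beta]^{U(1)^2}
\]
in two ways.

First, the dual of the cofiber sequence $S(\beta)_+\to S^0\to S^\beta$ shows that $X$ is the fiber of the restriction to $\ker\beta=U(1)$,
\[
\TMF[W+\gamma]^{U(1)^2}\longrightarrow\TMF[W+\mu^n]^{U(1)}.
\]
The characters $\alpha,\gamma$ form a basis. By the K\"unneth formula and Fact~\ref{fact_GM}(2), pullback along $\alpha$ followed by multiplication by $\chi(\gamma)$ is an equivalence
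\[
\TMF[W]^{U(1)}\simeq\TMF[W+\gamma]^{U(1)^2}.
\]
Its composite with the restriction is multiplication by $\chi(\mu^n)$. The fiber of that map is $\TMF[W]^{C_n}[1]$, and $W$ restricts to $k\ol\rho$. Hence $X\simeq M_n(k)[1]$.

Second, let $\xi,\zeta$ be the linear forms of $\alpha,\beta$. The quadratic form of $W+\ol\gamma-\ol\beta$ is
\[
k\xi^2-n^2\xi^2+(n\xi+\zeta)^2-\zeta^2=k\Bigl(\xi+\frac nk\zeta\Bigr)^2-\frac{n^2}{k}\zeta^2 .
\]
The characters $\alpha\beta^{n/k},\beta$ also form a basis. Proposition~\ref{prop_thom} and the K\"unneth formula give $X\simeq J_k\otimes J_{-n^2/k}$. Finally, $J_{-n^2/k}[-1]\simeq DJ_{n^2/k}$.
\end{proof}

For $n=2$ and $k=-1,2$, this recovers the equivalences $\TMF[6\lambda]^{C_2}\simeq\TJF_4$ and $\TMF[4\lambda]^{C_2}\simeq\TJF_2\otimes\TJF_2$ of \cite{LTY}.

\subsection{Periodicity}

The periodicity in Corollary~\ref{cor_gradings} grows with $n$. The underlying $\TMF$-modules have a bounded period.

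\begin{thm}\label{thm_period}
Up to equivalence, the $\TMF$-module $M_n^\eps(k)$ depends only on $k$ modulo $\gcd(24,\tilde n)$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor_gradings} it suffices to prove $M_n^\eps(k-h)\simeq M_n^\eps(k)$ in two situations:
\begin{itemize}
\item $n$ is odd and $(\ell,h)=(2,3)$;
\item $n$ is a power of $2$ and $(\ell,h)=(3,8)$.
\end{itemize}
In both, $\psi_\ell$ is invertible on $Z_n$. Indeed, a common zero of $\psi_n$ and $\psi_\ell$ must lie on $e$, where their values are the coprime integers $n$ and $\ell$.

If $\eps=1$, then $M_n^1(k)$ is the module of sections of a sheaf supported on $\{\Phi_n=0\}\subset Z_n$, by \eqref{eq_seq}. So multiplication by $\psi_\ell$ is the required equivalence.

Let $\eps=0$. Let $K(k)=\Gamma(\cI_n\otimes\cL(k\ol\mu))$ be the fiber of $\res\colon M_n(k)\to\TMF$. Then $M_n(k)$ is the cofiber of the boundary map $\partial_k\colon\TMF[-1]\to K(k)$. Multiplication by $\psi_\ell$ maps the fiber sequence for $k-h$ to that for $k$. It is an equivalence on the fibers and is multiplication by $\ell$ on $\TMF$. Hence
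\[
M_n(k-h)\simeq\cofib(\ell\,\partial_k).
\]
If $(\ell+1)\partial_k=0$, this is $\cofib(-\partial_k)\simeq M_n(k)$.

The class $\partial_k$ is killed by every integer in the image of $\res\colon\pi_0M_n(k)\to\pi_0\TMF$. One such integer is $n$, the restriction of the transfer of $1$; here $C_n$ acts on $S^{k\ol\rho}$ through the connected group $U(1)$. Others are the leading coefficients of classes in $\pi_0J_k$. We may assume $k$ large, by adding a multiple of $h\tilde n$.
\begin{itemize}
\item For $\ell=2$, the classes $c^i$ and $Fc^i$ cover all large $k\equiv0,2\pmod3$. Their leading coefficients divide $3\cdot2^i$. As $n$ is odd, $3\partial_k=0$.
\item For $\ell=3$, the products of $F^i$ with $1,c,\Phi_4,c^2,\psi_4$ cover all large $k\equiv0,3,4,6,7\pmod 8$. Their leading coefficients divide $4\cdot3^i$. As $3\nmid n$, $4\partial_k=0$.
\end{itemize}
Every remaining residue is the negative of one of these. By Proposition~\ref{prop_seq}, the assertion for $k$ is dual to the assertion for $h-k$. This completes the proof.
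\end{proof}

\subsection{Cell structures}

\begin{thm}\label{thm_integral}
Write $n=2^vq$ with $q$ odd.
\begin{enumerate}
\item $\TMF^{C_n}\simeq\TMF\otimes P_n\otimes D_SP_n$ if and only if $v=0$ or $v\ge3$.
\item $M_n^\eps(k)\simeq M_{2^v}^\eps(k)\otimes M_q(k)$, and
\[
M_q(k)\simeq\begin{cases}
J_3\otimes DJ_{q^2/3}&\text{if }3\mid q\text{ and }3\mid k,\\
DJ_{q^2}[-2]&\text{if }3\mid q\text{ and }k\equiv1\pmod3,\\
J_{q^2}[2]&\text{otherwise.}
\end{cases}
\]
\item If $k\equiv\kappa\pmod8$ for a positive or negative divisor $\kappa$ of $2^v$, then $M_{2^v}(k)\simeq J_\kappa\otimes DJ_{4^v/\kappa}$.
\end{enumerate}
In particular, if $4\nmid n$, then $\TMF[V]^{C_n}$ is the smash product of $\TMF$ with an explicit finite complex for every $V\in\RO(C_n)$.
\end{thm}

\begin{proof}
Parts (2) and (3) follow from Corollary~\ref{cor_gradings} and Theorems~\ref{thm_product} and~\ref{thm_period}. In (2) we use the divisors $3$, $1$, $-1$ of $q$, together with $J_1\simeq\TMF[-2]$ and $J_{-1}\simeq\TMF[3]$. The last sentence follows from (2) and the cell structures of the modules $M_2^\eps(k)$ found in \cite[\S4]{LTY}.

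If $v=0$ or $v\ge3$, then $\gcd(24,\tilde n)$ divides $n$. So $M_n(0)\simeq M_n(n)\simeq J_n\otimes DJ_n$, which is the formula in (1).

Now let $v\in\{1,2\}$. The module $\TMF$ is a retract of $\TMF^{C_n}$, and we show that it is not a retract of $J_n\otimes DJ_n$. Let $E_0$ be the supersingular curve over $\ol{\mathbb F}_2$, and let $G\subset\mathrm{Aut}(E_0)$ be the quaternion group of order $8$. Taking the fiber of the sheaf $\pi_0$ at $E_0$ is an additive tensor functor from even cell modules to $\ol{\mathbb F}_2G$-modules. It is insensitive to even shifts, since $G$ has no nontrivial characters in characteristic $2$.

By Lemma~\ref{lem_split}, $J_n$ is $2$-locally a sum of $J_r$, with $r\in\{2,4,6\}$, and even shifts of $\TMF_1(3)$. The fiber of $\TMF_1(3)$ is the regular representation, since $G$ permutes the eight points of order $3$ freely. The fiber of $J_r$ is $H^0(E_0;\cO(re))$. The map $E_0\to E_0/G$ is totally ramified of degree $8$ at $e$, so the only invariants in this module are the constants. It is therefore indecomposable.

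Thus the fiber of $J_n$ is a sum of indecomposable modules of even dimension. By \cite[Theorem~2.1]{BC}, a tensor product of two such modules has no trivial summand.
\end{proof}

\section{Application 2: the structure at each prime}\label{sec_local}

\subsection{All orders and all gradings}

The case $n=1$ is trivial and the case $n=2$ is settled in \cite{LTY}. So fix $n\ge3$, $\eps$ and $k$, and let $N$ be as in \eqref{eq_Theta}. Choose $m$ with
\[
0<m<N,\qquad m\equiv-k-\eps n^2/4\pmod{\tilde n}.
\]
For $p\in\{2,3\}$, let $\ell,h,Q$ be as in \eqref{eq_ell}, and write
\[
N-m=r+hi,\qquad m=s+hj,\qquad 1\le r,s\le h .
\]
Let $v$ be the $p$-adic valuation of $n$, and define $\theta$ by the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc|cc}
&\multicolumn{4}{c|}{p=2}&\multicolumn{2}{c}{p=3}\\
&v=0&v=1&v=2&v\ge3&v=0&v\ge1\\\hline
\eps=0&a&ac&acd&0&a&0\\
\eps=1&-&c&d&2&1&1
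\end{array}
\]
A nonzero entry lies in $\pi_{2\eps-2}J_\delta$ for some $\delta$ with $0\le\delta\le h$ and $\delta\equiv N\equiv r+s\pmod h$. So $t=(r+s-\delta)/h$ is a nonnegative integer. Define
\[
C=\cofib\bigl(\theta\psi_\ell^{\,t}\colon J_{-s}[2\eps-2]\to J_r\bigr),
\]
where the map is zero if $\theta=0$. Only finitely many modules $C$ occur as $n$, $\eps$ and $k$ vary.

\begin{thm}\label{thm_local}
\leavevmode
\begin{enumerate}
\item After inverting $6$, $M_n^\eps(k)\simeq J_{N-m}\oplus J_{-m}[2\eps-1]$. This is a sum of $N$ even shifts of $\TMF$, one for each cell.
\item After localizing at $p\in\{2,3\}$,
\[
M_n^\eps(k)\simeq C\oplus\bigoplus_{u=1}^{i}Q[-2(r+hu)]\oplus\bigoplus_{u=0}^{j-1}Q[2(s+hu+\eps-1)] .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop_seq}, $M_n^\eps(k)$ is the cofiber of $\Theta\colon J_{-m}[2\eps-2]\to J_{N-m}$. After inverting $6$, all maps between cells of opposite parity vanish. This gives (1).

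For (2), put $f=\psi_n$ if $\eps=0$ and $f=\Phi_n$ if $\eps=1$. Its leading coefficient is $n$ or $2$, and its edge image lies in $\Z[c,d,F]$ by Lemma~\ref{lem_division}. At $p=2$, the index of the module $J_*$ containing $f$ is congruent modulo $8$ to $0,3,7,7$ in the first row of the table and to $3,4,0$ in the second. So Proposition~\ref{prop_trace} is available in every case.

If $\theta=0$, then $\lc(f)=n\in24\Z_{(p)}$. Hence $f$ is a trace, and so is $\Theta=af$. By Lemma~\ref{lem_null}, the map $\Theta$ is null.

If $\theta\ne0$, let $g$ be $\theta\psi_\ell^{\,i+t+j}$ with the factor $a$, if present, removed. Then $f$ and $g$ lie in the same group. The leading coefficients of $c,d,cd$ are $2,6,12$, and that of $\psi_\ell$ is a unit. Reading through the table, we see that $\lc(g)$ and $\lc(f)$ have the same $p$-adic valuation. Choose $\upsilon\in\Z_{(p)}^\times$ with $\lc(f-\upsilon g)=0$. Then $f-\upsilon g$ is a trace. By Lemma~\ref{lem_null}, the map $\Theta$ is homotopic to $\upsilon\theta\psi_\ell^{\,i+t+j}$.

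In both cases $M_n^\eps(k)$ is the cofiber of the composite
\[
J_{-m}[2\eps-2]\xrightarrow{\ \psi_\ell^j\ }J_{-s}[2\eps-2]\xrightarrow{\ \theta\psi_\ell^t\ }J_r\xrightarrow{\ \psi_\ell^i\ }J_{N-m}.
\]
By Lemma~\ref{lem_split}, the last map is split injective with cofiber $\bigoplus_{u=1}^iQ[-2(r+hu)]$. The first is split surjective with fiber $\bigoplus_{u=0}^{j-1}Q[2(s+hu)+2\eps-3]$. The formula follows.
\end{proof}

\begin{cor}\label{cor_cores}
\leavevmode
\begin{enumerate}
\item If $\eps=0$ and $p\nmid n$, then $C\simeq\TMF\oplus Q[-2r]$.
\item If $\eps=1$ and $p=3$, then $C$ is a sum of even shifts of $\TMF_1(2)$.
\item Let $\eps=0$, and suppose either $p=2$ and $8\mid n$, or $p=3$ and $3\mid n$. Then
\[
C\simeq J_r\oplus DJ_s\simeq\TMF\otimes\bigl(P_r[-2r]\oplus D_SP_s[2s]\bigr).
\]
\item If $24\mid n$ and $0<m<n^2$, then $M_n(-m)\simeq J_{n^2-m}\oplus DJ_m$ integrally.
\end{enumerate}
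\end{cor}

\begin{proof}
In (1) we have $t=1$. The octahedral axiom for $a\circ\psi_\ell$ gives a cofiber sequence $Q[-2r]\to C\to\TMF$, which splits by \eqref{eq_parity}. In (2), $C$ is the cofiber of a power of $\psi_\ell$. It is an iterated extension of even shifts of $Q$, and these extensions split by \eqref{eq_parity}. Part (3) is the case $\theta=0$. In (4), the map $\Theta$ is null at $2$, at $3$ and after inverting $6$, so it is null.
\end{proof}

For $k=0$, part (1) gives a $p$-local form of Meier's $p$-complete decomposition of $\TMF^{C_n}$ \cite{Meier}, with explicit shifts. Part (3) gives the two examples in the introduction.

\subsection{The group $C_4$}

Theorem~\ref{thm_product} describes $M_4(k)$ for $k\equiv\pm1,\pm2,4\pmod8$. We finish by simplifying the other three orientable gradings at the prime $2$.

\begin{prop}\label{prop_C4}
After localizing at $2$, with $Q=\TMF_1(3)$, we have
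\begin{gather*}
M_4(-3)\simeq DM_4(3)\simeq J_{13}\oplus DJ_3,\\
\TMF^{C_4}\simeq\TMF\oplus\TMF\oplus\cofib\bigl(\TMF\xrightarrow{(cd,\,1)}J_7\oplus Q\bigr)[-2].
\end{gather*}
\end{prop}

\begin{proof}
The attaching map of $M_4(-3)$ lies in $\pi_{-1}(J_3\otimes J_{13})$. By Lemma~\ref{lem_split}(1) and \eqref{eq_parity}, the map $F^2\colon J_3\otimes J_{-3}\to J_3\otimes J_{13}$ is onto in odd degrees. Its source is $M_3(3)[1]$ by Theorem~\ref{thm_product}. By Corollary~\ref{cor_cores}(1), this is the sum of $\TMF[1]$ and an odd shift of $Q$. The map vanishes on the second summand by \eqref{eq_parity}. So $\pi_{-1}(J_3\otimes J_{13})$ is a quotient of $\pi_{-2}\TMF=0$. This proves the first line.

By \cite[\S3.1]{LTY}, $\TMF^{C_4}\simeq\TMF\oplus\cofib(a\psi_4\colon\TMF[-2]\to J_{16})$. Since $\lc(F^2)$ is a unit, the map $(F^2,a)\colon\TMF\oplus J_{15}[-2]\to J_{16}$ is an equivalence. It remains to identify the cofiber of
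\[
\psi_4=Fcd-c^5\colon\TMF\longrightarrow J_{15}\simeq J_7\oplus Q[-30],
\]
where the first summand is included by $F$. The displayed identity holds in homotopy by Lemmas~\ref{lem_division} and~\ref{lem_split}(3).

The second component of $\psi_4$ is the restriction of $-c^5$ to $Z_3$, which is a unit of $Q$. We use this unit to identify $Q[-30]$ with $Q$. The first component is $cd$ minus the first component of $c^5$. By Proposition~\ref{prop_trace}, $c^5$ is the trace of some $z\in\pi_0(Q\otimes J_{15})$. It is thus the image of $1$ under the map $Q\xrightarrow{z}Q\otimes J_{15}\xrightarrow{\tau\otimes 1}J_{15}$. A triangular automorphism of $J_7\oplus Q$ therefore carries $\psi_4$ to $(cd,1)$.
\end{proof}

\appendix

\section{Thom isomorphisms for tori of rank at most two}\label{app_thom}

We deduce Proposition~\ref{prop_thom} from the following rigidity statement.

\begin{lem}\label{lem_rigid}
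Let $r\in\{1,2\}$, and let $L$ be an invertible sheaf on the $r$-fold power of $\cE^\ori$ over $\cM^\ori$. Suppose that $\pi_*L\cong\pi_*\cO$ as $\pi_*\cO$-modules. Then every trivialization of $e^*L$ extends to a trivialization of $L$.
\end{lem}

\begin{proof}
It suffices to find a class in $\pi_0\Gamma(L)$ restricting to $1\in\pi_0\TMF$. Its edge image is then a function on $\cE^r$ which is pulled back from $\cM$ and invertible along $e$. So it is invertible.

Let $r=1$, and let $K=\Gamma(L(-e))$ be the fiber of $\Gamma(L)\to\TMF$. By the cohomology of line bundles on elliptic curves, the even homotopy sheaves of $K$ vanish and the odd ones are line bundles. Also $K\to\Gamma(L)$ is an isomorphism on odd homotopy sheaves. By Fact~\ref{fact_TMF}(4), $K\simeq\TMF[1-t]$ for some even $t$.

The cofiber sequence $\Gamma(L)\to\Gamma(L(e))\to\TMF[2]$ has a boundary map $\partial\colon\TMF[1]\to\Gamma(L)$. It is an isomorphism on odd homotopy sheaves, because those of $\Gamma(L(e))$ vanish. Since $2\pi_1\TMF=0$, the map $2\partial$ lifts to $K$. The lift is an element of $\pi_t\TMF$ whose edge image is twice an invertible modular form. Hence $t=24j$ and the image is $\pm2\Delta^j$. Fact~\ref{fact_TMF}(3) gives $12\mid j$.

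The obstruction to lifting $1$ to $\Gamma(L)$ lies in $\pi_{-1}K=\pi_{t-2}\TMF$. We have $t-2\equiv-2$ or $286\pmod{576}$, so this group is zero.

Let $r=2$. By the first case, $L$ is trivial on $Y=e\times\cE^\ori$ and on $\cE^\ori\times e$. Let $K'$ be the pushforward of $L(-Y)$ along the second projection. It is an invertible sheaf on $\cE^\ori$ with the homotopy sheaves of $\cO[1]$. By base change, $e^*K'$ corresponds to $\Gamma(\cO(-e))\simeq\TMF[1]$. So $K'\simeq\cO[1]$, again by the first case. The obstruction to extending the trivializing section from $Y$ therefore lies in
\[
\pi_{-1}\Gamma(K')=\pi_{-2}\TMF\oplus\pi_{-3}\TMF=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_thom}]
We may assume that $V'=0$ and that the quadratic form of $V$ vanishes. A character $\alpha$ induces a homomorphism $\cE^r\to\cE$, and $\pi_0\cL(\ol\alpha)=\alpha^*(\cO(e)\otimes\omega)$. The line bundle $\cO(e)\otimes\omega$ is symmetric and trivialized along $e$. By the theorem of the cube \cite[Chapter~I]{FC}, its pullback is a quadratic function of $\alpha$. The isomorphisms involved respect the trivializations along $e$, so they are unique and descend to the stack. Thus $\pi_*\cL(V)\cong\pi_*\cO$.

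As $\dim V=0$, the sheaf $e^*\cL(V)$ is trivialized. Lemma~\ref{lem_rigid} gives a trivializing section in $\pi_0\TMF[V]^{U(1)^r}$ which restricts to $1$. By Fact~\ref{fact_GM}(1), multiplication by this section is an equivalence $\TMF\to\TMF[V]$ on the fixed points of every closed subgroup.
\end{proof}

\end{document}
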